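\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\SS{{\mathbf S}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\one{{\mathbf 1}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\CC{{\mathcal C}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[Cyclic covers with unequal exponents]
{The endomorphism rings of jacobians of cyclic covers with unequal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)$ be a polynomial of degree $n$ over a field of characteristic zero, with Galois group $\Sn$ or $\An$, and let $p$ be an odd prime. Zarhin proved that for $n\ge5$ the jacobian of $y^p=f(x)$ has endomorphism ring $\Z[\zeta_p]$. We extend this to the curves $y^p=\prod(x-b)^{a_b}$, where $b$ runs through the roots of $f$ and $1\le a_b\le p-1$. For $n\ge3p^2$ the conclusion holds for all $(p-1)^n$ choices of exponents, with the possible exception of the $O_p(n^{p-2})$ choices that are non-constant but become constant after at most $p-2$ changes. The proof combines a non-splitting property of the Galois action on the pro-$p$ fundamental group with a formula for the reduction of the Hodge--Tate filtration.
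\end{abstract}
\maketitle

\section{Introduction}

In this paper $p$ is an odd prime, $K$ is a field of characteristic zero with algebraic closure $\bar K$ and absolute Galois group $\Gal(K)$, and $\zeta_p\in\bar K$ is a primitive $p$th root of unity. Endomorphisms of abelian varieties are always taken over $\bar K$.

Let $f(x)\in K[x]$ be a separable polynomial of degree $n\ge5$ and $B\subset\bar K$ the set of its roots. To a function $a:B\to\F_p^*=\{1,\dots,p-1\}$ we attach the smooth projective model $C_a$ of the curve
$$y^p=F_a(x):=\prod_{b\in B}(x-b)^{a_b}.$$
These are all the cyclic covers of $\P^1$ of degree $p$ whose finite branch points are the roots of $f$. The genus of $C_a$ is $N(p-1)/2$, where $N=n-2$ if $p$ divides $\deg F_a$ and $N=n-1$ otherwise. The automorphism $\delta:(x,y)\mapsto(x,\zeta_py)$ acts on the jacobian $J_a$ of $C_a$ and generates a subring
$$\Z[\zeta_p]\cong\Z[\delta]\subset\End(J_a).$$

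Call $a$ {\sl admissible} if one of its values is taken exactly $\mu$ times, where
$$3p<\mu\le n-p+1.$$
This forces $n\ge4p$. We prove the following theorem, whose constant case is due to Zarhin.

\begin{thm}\label{main}
Assume that the Galois group of $f$ over $K$ is the symmetric group $\Sn$ or the alternating group $\An$. If $a$ is constant or admissible, then
$$\End(J_a)=\Z[\delta]\cong\Z[\zeta_p].$$
Hence $J_a$ is absolutely simple.
\end{thm}

For $n\ge3p^2$ the most frequent value of $a$ is taken more than $3p$ times. This gives the following consequence.

\begin{cor}\label{most}
Assume that $f$ has Galois group $\Sn$ or $\An$ and that $n\ge3p^2$. Then $\End(J_a)\cong\Z[\zeta_p]$, except possibly when $a$ differs from a constant function at no fewer than $1$ and no more than $p-2$ roots.
\end{cor}

\begin{rem}
For constant $a$ the curve is isomorphic to $y^p=f(x)$, and Theorem \ref{main} is the main result of \cite{Z1}; see \cite{Z4} for a correction when $n=5$. We do not reprove that case. It has been extended to covers of prime power degree \cite{Z2,Xue} and to many doubly transitive Galois groups \cite{Z3,Z4}. Under further hypotheses, Hodge groups and $p$-adic Galois images were studied in \cite{XZ,Garnek}. In all these results the exponents are equal.

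The natural complete statement would be that the conclusion holds for every $p$ and every $a$ once $n$ exceeds an absolute constant. We neither prove nor disprove this. Remark \ref{limits} explains where our two restrictions come from.
\end{rem}

\begin{rem}
Zarhin's method uses the Galois module $\ker(1-\delta)$ together with the multiplicities of the eigenvalues of $\delta$ on differentials. For unequal exponents these data do not suffice. Indeed, $F_a$ is defined only over the extension of $K$ that corresponds to the stabilizer of $a$, and over that field the Galois group is intransitive. If $g$ is a generic monic polynomial of degree $m\ge3$ and $p\ge5$, then $g(g+1)$ has Galois group $\SS_m\times\SS_m$, the full stabilizer of the exponents of $y^p=g(g+1)^2$. Yet this curve covers $y^p=u(u+1)^2$, so its jacobian is not simple. Our proof therefore uses all the Galois conjugates of $C_a$ together.
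\end{rem}

\begin{exs}
The Galois group of $x^n-x-1$ over $\Q$ is $\Sn$ \cite[p.~42]{Serre}. Let $x^n-x-1=g(x)h(x)$ be any factorization over $\bar\Q$.
\begin{enumerate}
\item If $\deg g>3p$ and $\deg h\ge p-1$, then the jacobian of $y^p=g(x)h(x)^j$ has endomorphism ring $\Z[\zeta_p]$ for $1\le j\le p-1$.
\item If $n\ge19$ and neither factor is linear, then the jacobian of $y^3=g(x)h(x)^2$ has endomorphism ring $\Z[\zeta_3]$.
\end{enumerate}
\end{exs}

\begin{rem}\label{reduce}
To prove Theorem \ref{main} we may replace $K$ by the subfield generated by the coefficients of $f$, and then by an abelian extension, since $\An$ is perfect. So from now on we assume that $n\ge4p$, that $K$ is countable and contains all $p$-power roots of unity, and that the Galois group of $f$ is $\An$. We fix an embedding $\bar K\subset\C_p$ and a compatible system of roots of unity $\zeta_{p^j}$. We write $k$ for the residue field of $\C_p$ and put $\lambda=\zeta_p-1$.

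Nonzero multiples and rearrangements of an admissible $a$ are admissible. Since $a$ has a repeated value, each rearrangement $a'$ arises from an even permutation. Hence some element of $\Gal(K)$ carries $(C_a,\delta)$ to $(C_{a'},\delta)$.
\end{rem}

Here is the plan. In Section \ref{pi} we show that the hypothesis on the Galois group forces certain explicit elements into the Galois action on the fundamental group. In Section \ref{covers} we let them act on the cohomology of $C_a$. Section \ref{ht} computes the reduction of the Hodge--Tate filtration. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Fundamental groups}\label{pi}

Let $\Pi$ be the maximal pro-$p$ quotient of the fundamental group of $U=\mathbf A^1_{\bar K}\setminus B$, based at a $K$-rational tangent vector at $\infty$. We recall the standard description of the Galois action (\cite{AI}, \cite[\S15]{Deligne}). The group $\Pi$ is free on inertia generators $x_b$ $(b\in B)$, normalized so that $x_b$ multiplies $(x-b)^{1/p^j}$ by $\zeta_{p^j}$. Since the cyclotomic character is trivial, each $\gamma\in\Gal(K)$ sends $x_b$ to a conjugate of $x_{\gamma b}$ and fixes the product $z$ of all the $x_b$, taken in a suitable order.

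Put $R=\Z_p[[\Pi^{\rm ab}]]=\Z_p[[s_b\mid b\in B]]$. We write $\bar g\in R$ for the image of $g\in\Pi$, so that $\bar x_b=1+s_b$. Let $M$ be the free $R$-module with basis $(e_b)_{b\in B}$. Let $d:\Pi\to M$ be the continuous map with $dx_b=e_b$ and $d(gh)=dg+\bar g\,dh$, and let $\partial:M\to R$ be the linear map with $\partial e_b=s_b$. Then $\partial\,dg=\bar g-1$.

The group $\Gal(K)$ acts on $R$ by permuting the variables. It acts semilinearly on $M$ by $\gamma(dg)=d(\gamma g)$; this is the Magnus--Gassner representation. The action commutes with $\partial$ and fixes $dz$. If $\gamma x_b=wx_{\gamma b}w^{-1}$, then
\begin{equation}\label{fox}
\gamma e_b=\bar w\,e_{\gamma b}-s_{\gamma b}\,dw.
\end{equation}
For $B'\subset B$ we write $M(B')$ for the quotient of $M$ obtained by setting $s_b=0$ and $e_b=0$ for $b\notin B'$. The stabilizer of $B'$ acts on it, with the same properties.

Give each $s_b$ degree $1$ and give $p$ degree $p-1$. Let $R_j$ be the ideal generated by the monomials in $p$ and the $s_b$ of degree at least $j$. Let $G_j$ be the group of those $\gamma\in\Gal(K(B))$ that act trivially on $M/R_jM$, so that $G_1=\Gal(K(B))$. Taking the degree $j$ part of $\gamma-1$ identifies
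$$\mathfrak g_j=G_j/G_{j+1}$$
with an $\F_p$-space of matrices. Conjugation by $\Gal(K)$ acts on it by permuting the indices. We write $E_{b'b}$ for the matrix unit that sends $e_b$ to $e_{b'}$.

\begin{lem}\label{shape}
Let $1\le j\le p-1$. Every element of $\mathfrak g_j$ is a linear combination of terms $sE_{b'b}$, where $s$ is a monomial of degree $j$ in the variables, divisible by $s_b$ unless $j=1$ and $b'=b$. In particular, each term involves at most $j+1$ points of $B$. The same holds for the action of $G_1$ on $M(B')$.
\end{lem}

\begin{proof}
For entries off the diagonal this follows from \eqref{fox}. Modulo $s_b$, the diagonal entry of $\gamma$ in column $b$ is $\prod_{b'\ne b}(1+s_{b'})^{m_{b'}}$ with $m_{b'}\in\Z_p$. If $j\ge2$, then all $m_{b'}$ are divisible by $p$, so this product lies in $1+R_p$.
\end{proof}

The next lemma is related to the absence of $3$-torsion in certain quotients of braid groups \cite{GGO}. For $p=2$, Yelton \cite{Yelton} used group theory to pass from a symmetric Galois group to a large $2$-adic image.

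\begin{lem}\label{nonsplit}
Let $B'\subset B$ have $m\ge p$ elements, and let $\Gamma$ be the group of semilinear automorphisms of $M(B')/R_pM(B')$ induced by the stabilizer of $B'$. Then the natural map $\Gamma\to\SS_m$ has no section.
\end{lem}

\begin{proof}
Suppose that it has one. Let $\mathfrak n$ be the ideal generated by the variables in $\F_p[s_b\mid b\in B']$. Reducing modulo $p$, we get an action of $\SS_m$ on $\bar M=M(B')/(p,R_p)M(B')$ and an equivariant map $\partial:\bar M\to\mathfrak n/\mathfrak n^{p+1}$.

Fix $b\in B'$ and put $\bar M_b=\mathfrak ne_b+s_b\bar M$. By \eqref{fox}, the stabilizer $\SS_{m-1}$ of $b$ preserves the affine space $e_b+\bar M_b$. The graded pieces of $\bar M_b$ are permutation modules whose point stabilizers are products of symmetric groups. Such products have no quotient of order $p$, so $H^1(\SS_{m-1},\bar M_b)=0$ by Shapiro's lemma. Thus $e_b+\bar M_b$ contains a fixed point.

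The translates of this point form a basis $(v_b)_{b\in B'}$ of $\bar M$ that is permuted by $\SS_m$, and $s_b$ divides $\partial v_b$. Write $dz=\sum c_bv_b$. Then
$$\prod_{b\in B'}(1+s_b)-1\equiv\sum_{b\in B'}c_b\,\partial v_b\pmod{\mathfrak n^{p+1}}.$$
Since $dz$ is invariant, $\SS_m$ permutes the summands on the right. A product of $p$ distinct variables has coefficient $1$ on the left. On the right it can occur only in the $p$ summands indexed by its variables, and it has the same coefficient in each of them. This gives $1=0$ in $\F_p$.
\end{proof}

Given $p$ disjoint ordered pairs $(b_i,b_i')$ of points of $B$, put
$$\sigma_i=s_{b_i}-s_{b_i'},\qquad w_i=e_{b_i}-e_{b_i'},\qquad \ell_i=s_{b_i}e_{b_i}^*-s_{b_i'}e_{b_i'}^*,$$
where $(e_b^*)$ is the dual basis.

\begin{thm}\label{forced}
There is a nonzero $p\times p$ matrix $(\xi_{ij})$ over $\F_p$, with zero diagonal and with all row sums and column sums zero, such that for every choice of $p$ disjoint pairs
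\begin{equation}\label{X}
X=\sum_{i\ne j}\xi_{ij}\Bigl(\prod_{l\ne i,j}\sigma_l\Bigr)\,w_j\otimes\ell_i\ \in\ \mathfrak g_{p-1}.
\end{equation}
\end{thm}

\begin{proof}
{\sl Step 1.} Choose $B'\subset B$ with $m=3p-1$ elements. Embed $\SS_m$ in $\An$ by multiplying the odd permutations of $B'$ by a fixed transposition outside $B'$. The preimage of this subgroup in $\Gal(K)$ acts on $M(B')/R_pM(B')$ through an extension of $\SS_m$ by the image of $G_1$. Let $\mathfrak g_1',\dots,\mathfrak g_{p-1}'$ be the graded pieces of that image.

By Lemma \ref{nonsplit} the extension does not split. So some $\mathfrak g_j'$ has a composition factor $D$ with $H^2(\SS_m,D)\ne0$. This $D$ belongs to the principal block. It is nontrivial, since $H^2(\SS_m,\F_p)=0$ for odd $p$. Write $D=D^\nu$ for a $p$-regular partition $\nu\ne(m)$ \cite[Theorem 11.5]{James}.

By Nakayama's rule \cite[6.1.21 and 2.7.41]{JK}, the diagrams of $\nu$ and $(m)$ have the same multiset of $p$-residues. Put $l=m-\nu_1>0$. The nodes of $\nu$ outside the first row then have residues $-l-1,\dots,-2$. The first node of the second row has residue $-1$. Hence $m-\nu_1\ge p$.

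\smallskip
{\sl Step 2.} Let $\kappa$ be the signed column sum of a $\nu$-tableau. It does not kill $D^\nu$: on the Specht module it acts by $v\mapsto\langle v,e\rangle e$, where $e$ is the generating polytabloid, and $D^\nu$ is the quotient by the radical of the form \cite[\S4]{James}. So there is a nonzero $Y\in\kappa\mathfrak g_j'$.

A term $sE_{b'b}$ is killed by $\kappa$ unless it involves all but at most one point of each column, hence at least $m-\nu_1$ points. By Lemma \ref{shape} we must have $j=p-1$ and $m-\nu_1=p$. Moreover, each term of $Y$ involves exactly $p$ points, all among the $p+\nu_2$ points of the first $\nu_2$ columns.

If $\nu_2=p$, these columns give $p$ disjoint transpositions $\tau_l$ with $\tau_lY=-Y$. If $\nu_2<p$, at least $p$ points of $B'$ lie outside these columns. Choose a term of $Y$, and let $\tau_1,\dots,\tau_p$ exchange its points with $p$ outside points. That term has the same coefficient in $\prod(1-\tau_l)Y$ as in $Y$, and we replace $Y$ by $\prod(1-\tau_l)Y$.

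In both cases we have a nonzero $Y\in\mathfrak g'_{p-1}$ that is negated by $p$ disjoint transpositions $\tau_l$. Each of its terms involves one point moved by each $\tau_l$, and no other point. So $Y$ remains nonzero on $M(B'')$, where $B''$ is the set of the $2p$ moved points.

\smallskip
{\sl Step 3.} Since $n\ge4p$, there are $p$ disjoint transpositions $\tau_l'$ outside $B''$. Let $H\subset\An$ be generated by the products $\tau_l\tau_l'$, and let $\epsilon$ be the character of $H$ that sends each of them to $-1$. The preimage of $H$ in $\Gal(K)$ acts by conjugation on the finite group $G_1/G_p$ and on its image in $\mathrm{Aut}(M(B'')/R_pM(B''))$. By Step 2, $\epsilon$ is a composition factor of this image. By the Jordan--H\"older theorem it occurs in some $\mathfrak g_j$ with $j\le p-1$. As $p\nmid|H|$, there is a nonzero $X\in\mathfrak g_j$ on which $H$ acts by $\epsilon$.

Let $Q_l$ be the four-point support of $\tau_l\tau_l'$. Each term of $X$ involves a point of each $Q_l$. By Lemma \ref{shape}, $j=p-1$ and each term is of the form $s_bsE_{b'b}$, where $b$, $b'$ and the $p-2$ variables in $s$ come from different sets $Q_l$.

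Group the terms according to the indices $i\ne j$ with $b\in Q_i$ and $b'\in Q_j$. Each group $X_{ij}$ is then an element of $\bigotimes_l(\F_p^{Q_l})^0$, where the superscript means that the coordinates sum to zero. The product of the alternating groups of the $Q_l$ acts absolutely irreducibly on this space. So some element of its group algebra maps the space onto the line spanned by $\bigotimes_l(b_l-b_l')$, where $\tau_l=(b_l\,b_l')$, without killing all the $X_{ij}$. Applying it to $X$, we get an element of the form \eqref{X} with $\xi\ne0$.

Since $G_1$ fixes $\partial$ and $dz$, we have $\partial\circ X=0$ and $X(\sum e_b)=0$. These equalities say that the row sums and the column sums of $\xi$ vanish. Finally, conjugation by $\An$ moves our $p$ pairs to any others.
\end{proof}

\section{Cyclic covers and their cohomology}\label{covers}

Let $\OO$ be the ring of integers of $\C_p$, regarded as a coefficient ring with trivial Galois action. The character $\chi_a(g)=g(y)/y$ of $\Pi$ sends $x_b$ to $\zeta_p^{a_b}$. It defines a ring homomorphism $R\to\OO$ that maps $R_j$ into $\lambda^j\OO$ and maps $s_b$ to $a_b\lambda$ modulo $\lambda^2$.

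A continuous cocycle $c:\Pi\to\OO(\chi_a)$ is the same thing as an $R$-linear map $M\to\OO$, that is, a vector $(c(x_b))\in\OO^B$. Let $Z_a$ be the module of all cocycles if $p\nmid\deg F_a$, and of those with $c(z)=0$ if $p\mid\deg F_a$. Put
$$T_a=Z_a\big/\OO\cdot\lambda^{-1}(\chi_a-1),\qquad V_a=T_a\otimes_\OO\C_p.$$
The module $T_a$ is free of rank $N$, and $V_a$ consists of the classes in $H^1(\Pi,\C_p(\chi_a))$ that vanish on all inertia groups. Shapiro's lemma therefore gives the decomposition into eigenspaces of $\delta$
$$H^1_{\text{\'et}}(C_a,\Q_p)\otimes\C_p=\bigoplus_{i\in\F_p^*}V_{ia}.$$
It is equivariant for an open subgroup of $G_1$.

The reduction $\bar V=T_a\otimes k$ is $k^B/ka$ if $p\nmid\deg F_a$, and $\{c\in k^B\mid\sum c_b=0\}/ka$ otherwise. It is the same for all multiples $ia$. For a subspace $W\subset V_a$ we write $\overline W$ for the image of $W\cap T_a$ in $\bar V$; it has the same dimension as $W$. We use the same notation for subspaces of $V_a\oplus V_{ra}$, where $r\in\F_p^*$.

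Put $\Delta_l=a_{b_l}-a_{b_l'}$. Substituting $s_b=a_b$ in \eqref{X} and transposing, we obtain the operator
\begin{equation}\label{Xa}
X_a(c)=\sum_{i\ne j}\xi_{ij}\Bigl(\prod_{l\ne i,j}\Delta_l\Bigr)(c_{b_j}-c_{b_j'})\,(a_{b_i}e^*_{b_i}-a_{b_i'}e^*_{b_i'})
\end{equation}
on $k^B$. It is homogeneous of degree $p-1$ in $a$, so $X_{ra}=X_a$. Let $\mathcal S$ be the $k$-algebra with $1$ generated by the $X_a$ for all choices of pairs. It acts on $\bar V$.

\begin{lem}\label{stable}
If a subspace $W$ of $V_a$ or of $V_a\oplus V_{ra}$ is stable under an open subgroup of $G_1$, then $\overline W$ is stable under $\mathcal S$.
\end{lem}

\begin{proof}
Let $\gamma\in G_{p-1}$ represent $X$. It acts on cocycles, by composition, as $1+\lambda^{p-1}A$ with $A$ reducing to $X_a$. Since $\lambda^{p-1}\OO=p\OO$ and $p$ is odd, the operator $(\gamma^{p^j}-1)/(p^j\lambda^{p-1})$ is integral and also reduces to $X_a$. For large $j$ it preserves $W$.
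\end{proof}

Let $\one\in k^B$ be the constant function $1$. Put $L=\bar V\cap\bigl((ka+k\one)/ka\bigr)$, so that $\dim L\le1$. Let $\bar V^0$ be the image in $\bar V$ of
$$P=\Bigl\{c\in k^B\Bigm|\sum c_b=\sum c_b/a_b=0\Bigr\}.$$
In both cases for $\deg F_a$, the codimension of $\bar V^0$ in $\bar V$ is at most $1$.

\begin{prop}\label{sub}
Let $a$ be admissible.
\begin{enumerate}
\item[(i)] There is a vector $\phi\in\bar V^0\setminus L$ such that $\mathcal S\phi=\bar V^0$ and $\mathcal S$ contains a projector of $\bar V$ onto $k\phi$.
\item[(ii)] Every $\mathcal S$-stable subspace of $\bar V$ either lies in $L$ or contains $\bar V^0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_1$ be the fibre of $a$ with $\mu$ elements given by admissibility. Fix $*\in B_1$. Call a pair $(b,b')$ {\sl inner} if $b,b'\in B_1$, and {\sl mixed} if $b\notin B_1$ and $b'\in B_1$. An inner pair gives a vector $\phi=e_b^*-e_{b'}^*$ and a functional $\phi^\vee(c)=c_b-c_{b'}$. Admissibility leaves room for all the choices of pairs below. After renumbering we may assume that $\xi_{12}\ne0$.

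Take the first two pairs inner and the others mixed. Then \eqref{Xa} is a nonzero multiple of
$$Z(\phi_1,\phi_2)=\xi_{12}\,\phi_1\phi_2^\vee+\xi_{21}\,\phi_2\phi_1^\vee.$$
For three disjoint inner pairs, $Z(\phi_1,\phi_2)Z(\phi_2,\phi_3)=2\xi_{12}^2\,\phi_1\phi_3^\vee$. Multiplying two such operators, we see that $\mathcal S$ contains $\phi'\phi^\vee$ for any two inner pairs. In particular it contains the projector $\frac12\phi\phi^\vee$, and $\mathcal S\phi$ contains the span $P_1$ of the vectors of all inner pairs.

Now take the second pair inner and the others mixed. Modulo $P_1$, the vector $X_a(\phi_2)$ is a nonzero multiple of
$$\sum_{i\ne2}\xi_{i2}\,v_{b_i},\qquad\text{where } v_b=\frac{a_be_b^*-a_*e_*^*}{a_b-a_*}.$$
The $p-1$ numbers $\xi_{i2}$ have sum zero and are not all zero, so they are not all equal. Exchanging two of the points $b_i$ and subtracting, we find that $v_b-v_{b'}\in\mathcal S\phi$ for all $b,b'\notin B_1$. Hence, inside $k^B$,
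$$\dim\mathcal S\phi\ge(\mu-1)+(n-\mu-1)=\dim P.$$
The vector $\phi$ and the images of all the $X_a$ lie in $P$, so $\mathcal S\phi=P$. Since $\phi$ is not constant on $B_1$, it does not lie in $ka+k\one$. This proves (i).

Let $W\subset k^B$ be a stable subspace that does not contain $P$. Then every $\phi^\vee$ vanishes on $W$, so every $c\in W$ is constant on $B_1$. Take the first pair inner and the others mixed. The equality $\phi_1^\vee(X_ac)=0$ reads
$$\sum_{j\ne1}\xi_{1j}\,\frac{c_{b_j}-c_*}{a_{b_j}-a_*}=0.$$
Exchanging two points as before, we see that $(c_b-c_*)/(a_b-a_*)$ does not depend on $b\notin B_1$. Thus $c\in ka+k\one$, which proves (ii).
\end{proof}

\begin{prop}\label{graph}
Let $a$ be admissible, and let $u:V_a\to V_{ra}$ be an isomorphism that commutes with an open subgroup of $G_1$. Let $W$ be any subspace of $V_a$ and $W'=u(W)$.
\begin{enumerate}
\item[(i)] The intersection $\overline W\cap\overline{W'}$ has codimension at most $1$ in $\overline W$.
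\item[(ii)] If $L\cap\overline{W'}=0$, then $\overline W\subset\overline{W'}+L$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose bases of $T_a$ and $T_{ra}$ in which $u$ is diagonal. Multiply $u$ by a scalar so that a diagonal entry of median absolute value is a unit. Let $\mathcal R\subset\bar V\oplus\bar V$ be the reduction of the graph of $u$. It has dimension $N$ and is $\mathcal S$-stable by Lemma \ref{stable}. Its intersections with the two summands have dimension at most $N/2<N-1$. By Proposition \ref{sub} they lie in $L$.

The first projection of $\mathcal R$ therefore has dimension at least $N-1$, so it contains $\phi$. Applying the projector onto $k\phi$, we get $(\phi,t\phi)\in\mathcal R$ for some $t\in k$. Here $t\ne0$, because $\phi\notin L$. After multiplying $u$ by a unit we may assume that $t=1$. Then $\mathcal R$ contains the diagonal of $\bar V^0$. So the image of $\mathcal R$ under $(c,c')\mapsto c'-c$ is a stable subspace of dimension at most $1$, and it lies in $L$.

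Let $\mathcal R'\subset\mathcal R$ be the reduction of the graph of $u|_W$. It lies in $\overline W\oplus\overline{W'}$ and has dimension $\dim W$. Its elements satisfy $c'-c\in L$, which gives (i). If $L\cap\overline{W'}=0$, then the first projection $\mathcal R'\to\overline W$ is injective, hence surjective. This gives (ii).
\end{proof}

\section{Hodge--Tate maps and exact differentials}\label{ht}

We write $\CC$ for the Cartier operator on the differentials of $k(t)$. Its kernel is the space of exact differentials, which has dimension $p-1$ over $k(t^p)$. If $g\notin k(t^p)$, then $g$ generates $k(t)$ over $k(t^p)$, and
$$\CC\Bigl(\sum_{m=0}^{p-1}h_m^pg^m\,\frac{dg}g\Bigr)=h_0\,\frac{dg}g.$$

Let $S\subset\C_p$ be a nonempty finite set and $a:S\to\F_p$ any function; here zero values are allowed. Put $a_\infty=-\sum a_b$. A {\sl disc} is a set $D=\{|t|\le1\}$, where $t$ is a polynomial of degree one in $x$ over $\C_p$. For $b\in D$ let $\bar b\in k$ be the reduction of $t(b)$, and for $b\notin D$ put $\bar b=\infty$. For $c\in k^S$ put
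$$\bar F_D=\prod_{b\in S\cap D}(t-\bar b)^{a_b},\qquad \omega_D(c)=\sum_{b\in S\cap D}c_b^p\,\frac{dt}{t-\bar b},$$
and define the $k$-vector space
$$\EE(S,a)=\{c\in k^S\mid \bar F_D\,\omega_D(c)\text{ is exact for every disc }D\}.$$
It contains $a$. It depends neither on the coordinates $t$ nor on the integers chosen to represent the $a_b$. The coefficients of the differentials $\CC(\bar F_D\,dt/(t-\bar b))$ are, up to Frobenius, the solutions of the Knizhnik--Zamolodchikov equations modulo $p$ found by Schechtman and Varchenko \cite{SV}.

A {\sl minimal cluster} is a set $S_0=S\cap D_0$ of at least two points whose reductions with respect to the disc $D_0$ are distinct. If $|S|\ge2$, a smallest disc containing two points of $S$ provides one. We write $\langle\,\cdot\,\rangle$ for the fractional part.

\begin{lem}\label{dim}
We have
$$\dim\EE(S,a)=e(S,a):=\sum_{b\in S\cup\{\infty\}}\Bigl\langle-\frac{a_b}p\Bigr\rangle.$$
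If $S_0=S\cap D_0$ is a minimal cluster, then $\EE(S_0,a)$ is defined by the single disc $D_0$, and the restriction map $\EE(S,a)\to\EE(S_0,a)$ is surjective.
\end{lem}

\begin{proof}
The case $|S|=1$ is immediate. Suppose next that $S=S_0$. The discs other than $D_0$ require only that $c_b=0$ when $a_b=0$, and that $\sum c_b=0$ when $a_\infty=0$. Both requirements follow from the condition at $D_0$.

Let $\mathcal N=\bar F_{D_0}\OO_{\P^1}\subset k(t)$. A local section of $\mathcal N\otimes\Omega^1(\log(\bar S\cup\{\infty\}))$ is exact if and only if it lies in the image sheaf $d\mathcal N$. Hence $\dim\EE(S,a)=h^0(d\mathcal N)$. The kernel of $d$ on $\mathcal N$ consists of the $p$th powers of the sections of a line bundle of degree
$$-\sum_{\beta\in\P^1}\lceil\mathrm{ord}_\beta(\bar F_{D_0})/p\rceil=-e(S,a).$$
Also $H^1(d\mathcal N)$ is a quotient of $H^1(\mathcal N)=0$. Taking Euler characteristics gives $h^0(d\mathcal N)=1-(1-e(S,a))=e(S,a)$.

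In general, let $(S',a')$ be obtained by replacing $S_0$ by one of its points $b_0$, with exponent $A=\sum_{b\in S_0}a_b$. With respect to a disc not contained in $D_0$, all points of $S_0$ have the same reduction. Therefore $\EE(S,a)$ is the fibre product of $\EE(S_0,a)$ and $\EE(S',a')$ with respect to the functionals $\sum_{b\in S_0}c_b$ and $c_{b_0}$.

If $A=0$, both functionals vanish, and $e(S,a)=e(S_0,a)+e(S',a')$. If $A\ne0$, both are nonzero, as their values at $a$ and $a'$ show, and $e(S,a)=e(S_0,a)+e(S',a')-1$. The lemma follows by induction on $|S|$.
\end{proof}

We use two facts from $p$-adic Hodge theory, with Tate twists trivialized by our roots of unity. First, for a smooth rigid curve $Y$ over $\C_p$ there is a functorial $\OO(Y)$-linear map
$$\rho:H^1(Y_{\text{pro\'et}},\widehat\OO)\to H^0(Y,\Omega^1)$$
that sends the Kummer class $\kappa_g$ of a unit $g$ to $dg/g$ \cite[Proposition 3.23 and Lemma 3.24]{Sch2}. For $Y=C_a$ it gives the Hodge--Tate map $H^1_{\text{\'et}}(C_a,\Q_p)\otimes\C_p\to H^0(C_a,\Omega^1)\otimes\C_p$, which commutes with $\End(J_a)$.

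Second, let $Y$ be the generic fibre of an affine open subscheme $\mathrm{Spf}\,\mathcal A$ of $\mathrm{Spf}\,\OO\langle t^{\pm1}\rangle$. Then $H^1(Y_{\text{pro\'et}},\widehat\OO^+)$ is almost isomorphic to the sum of $\mathcal A\kappa_t$ and a torsion module (\cite[Lemmas 4.10 and 5.5]{Sch1}, applied to the cover obtained by adjoining all $t^{1/p^j}$). Consequently
\begin{equation}\label{integral}
\rho\bigl(H^1(Y_{\text{pro\'et}},\widehat\OO^+)\bigr)\subset\mathcal A\,dt.
\end{equation}

Let $W_a$ be the kernel of $\rho$ on $V_a$. The next theorem does not use the Galois group of $f$.

\begin{thm}\label{HT}
For every $a:B\to\F_p^*$ we have $\overline{W_a}=\EE(B,a)/ka$.
\end{thm}

\begin{proof}
Fix a disc $D$ with coordinate $t$. Let $Y$ be obtained from $D$ by removing the residue classes of $t=0$ and of the points of $B\cap D$, and put $\mathcal A=\OO^+(Y)$. Let $g_b\in\mathcal A^*$ be a constant multiple of $x-b$ that reduces to $t-\bar b$ if $b\in D$, and to $1$ otherwise. Rescale $y$ so that $y^p=F:=\prod g_b^{a_b}$. Then $F$ reduces to $\bar F_D$.

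By an integral cocycle we mean a continuous cocycle of $\pi_1(Y)$ with values in the sections of $\widehat\OO^+$ over the universal profinite \'etale cover of $Y$. If $c\in Z_a$, then $yc$ is an integral cocycle. By functoriality $\rho(yc)=y\rho(c)$ on the preimage of $Y$ in $C_a$. We claim that
\begin{equation}\label{cartier}
\rho(yc)\ \text{ reduces to }\ \CC\bigl(\bar F_D\,\omega_D(\bar c)\bigr),
\end{equation}
where $\bar c\in k^B$ is the reduction of $c$.

Let $g\in\mathcal A^*$ reduce to $\bar g=t-\beta$ with $\beta\in k$. Choose $h_0,\dots,h_{p-1}\in\mathcal A$ such that $F-\sum h_m^pg^m$ has supremum norm less than $1$. Then $y-\sum h_mg^{m/p}$ has norm less than $1$, as one sees by taking its $p$th power. Define
$$\psi_g(\tau)=h_0\kappa_g(\tau)+\sum_{m=1}^{p-1}h_m\,\frac{\tau(g^{m/p})-g^{m/p}}{m\lambda}\qquad(\tau\in\pi_1(Y)).$$
Since $\tau(g^{1/p})=\zeta_p^{\kappa_g(\tau)}g^{1/p}$, this is an integral cocycle, and $\psi_g-y\kappa_g$ has norm less than $1$. The terms with $m\ge1$ become coboundaries when $p$ is inverted. So $\rho(\psi_g)=h_0\,dg/g$, which reduces to $\CC(\bar F_D\,d\bar g/\bar g)$.

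Put $\psi_b=\psi_{g_b}$ for $b\in D$, and $\psi_b=\psi_{tg_b}-\psi_t$ for $b\notin D$. We have $c\equiv\sum c(x_b)\kappa_{g_b}$ modulo $\lambda$. Hence $yc-\sum c(x_b)\psi_b$ has norm less than $1$, so it is an integral cocycle multiplied by an element of the maximal ideal of $\OO$. Now \eqref{integral} gives \eqref{cartier}.

It follows that $\overline{W_a}\subset\EE(B,a)/ka$. On the other hand, $\rho(V_a)$ consists of holomorphic differentials $\eta$ for which $y\eta$ is $\delta$-invariant. These are spanned by the $x^{j-1}dx/y$ with $1\le j<\deg F_a/p$. Therefore
$$\dim W_a\ge N-\lceil\deg F_a/p\rceil+1=n-\lfloor\deg F_a/p\rfloor-1=e(B,a)-1,$$
and Lemma \ref{dim} shows that the inclusion is an equality.
\end{proof}

\begin{lem}\label{swap}
Let $a$ be admissible, and let $a_*$ be a value taken $\mu$ times, with $3p<\mu\le n-p+1$. Let $S_0$ be empty or a minimal cluster of $B$ with at most $2p$ points. Then there is a rearrangement $a'$ of $a$ that equals $a_*$ on $S_0$ and satisfies $\one\notin\EE(B,a')$.
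\end{lem}

\begin{proof}
The set $B'=B\setminus S_0$ has at least $2p$ points. Let $D$ be a disc of smallest radius that contains at least $p-1$ of them. Each residue class of $D$ contains at most $p-2$ points of $B'$. At least two classes meet $B'$, and at most one meets $S_0$. So some class contains between $1$ and $p-2$ points of $B$, and $\omega_D(\one)\ne0$.

Every fibre of the reduction map $B'\to\P^1(k)$ misses at least $p-1$ points of $B'$. Hence $B'$ contains $p-1$ disjoint pairs, each consisting of two points with different reductions. Rearrange $a$ so that it takes the value $a_*$ on $S_0$ and at exactly one point of each pair. This is possible, because $\mu>3p$ and $n-\mu\ge p-1$.

Exchanging the two exponents in the $l$th pair multiplies $\bar F_D$ by a function $g_l\notin k(t^p)$. A nonzero proper $k(t^p)$-subspace $A$ of $k(t)$ is not stable under $g_l$, so $A+g_lA$ is strictly larger than $A$. By induction, the functions $\bar F_D$ attached to the $2^{p-1}$ rearrangements obtained by such exchanges span $k(t)$ over $k(t^p)$. They cannot all make $\bar F_D\,\omega_D(\one)$ exact.
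\end{proof}

\begin{lem}\label{two}
Let $a:B\to\F_p^*$ take the value $1$ at $2p$ or more points of a minimal cluster $S_0=B\cap D$, and let $1<r<p$. Then $\EE(B,a)\cap\EE(B,ra)$ has codimension at least $2$ in $\EE(B,a)$.
\end{lem}

\begin{proof}
Let $F_0$ be $\bar F_D$ divided by the linear factors of $2p$ such points. For $0\le j<2p$ the differential $\omega_j=d(t^jF_0)/\bar F_D$ has at most simple poles, all in $\bar S_0\cup\{\infty\}$, and $\bar F_D\omega_j$ is exact. By Lemma \ref{dim}, $\omega_j=\omega_D(c)$ for some $c\in\EE(B,a)$.

The differentials $d(t^jF_0)$ with $j<p$ span all exact differentials over $k(t^p)$. That space is not stable under multiplication by $\bar F_D^{\,r-1}\notin k(t^p)$. Hence $\eta=\CC(\bar F_D^{\,r}\omega_j)\ne0$ for some $j<p$, and then $\CC(\bar F_D^{\,r}\omega_{j+p})=t\eta$. So the linear map $c\mapsto\CC(\bar F_D^{\,r}\omega_D(c))$ has rank at least $2$ on $\EE(B,a)$, while it vanishes on $\EE(B,ra)$.
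\end{proof}

\section{Endomorphism rings of the jacobians}\label{proof}

In this section $a$ is admissible. Put $\End^0(J_a)=\End(J_a)\otimes\Q$ and $E=\Q[\delta]\cong\Q(\zeta_p)$. As in \cite{Z1}, we deal first with the centralizer of $E$ and then with the center. Every endomorphism is defined over a finite extension of $K$, so its action on cohomology commutes with an open subgroup of $G_1$.

\begin{thm}\label{centralizer}
The field $E$ is its own centralizer in $\End^0(J_a)$.
\end{thm}

\begin{proof}
The centralizer is stable under the Rosati involution, so it is a semisimple $E$-algebra. Suppose that it is larger than $E$, and choose a semisimple element $u\notin E$ in it.

By Lemma \ref{stable} and Proposition \ref{sub}, every sum of eigenspaces of $u$ in $V_a$ has dimension $0$, $1$, $N-1$ or $N$. Since $N\ge4$, there are exactly two eigenvalues, with multiplicities $1$ and $N-1$. The characteristic polynomial comes from the $N$-dimensional $E$-vector space $H^1(C_a(\C),\Q)$, for any embedding $\bar K\subset\C$. It therefore has coefficients in $E$, and both eigenvalues lie in $E$. So $E[u]$ contains an idempotent $\varepsilon$ of rank one over $E$.

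The image of $\varepsilon$ on holomorphic differentials has dimension $(p-1)/2$. Hence for some $i\in\F_p^*$ it kills the eigenspace of $\delta$ into which $\rho$ maps $V_{ia}$. Let $a'$ be any rearrangement of $a$. By Remark \ref{reduce}, a Galois conjugate $\varepsilon'\in\End^0(J_{a'})$ of $\varepsilon$ has the same property with the same $i$. Thus the line $\varepsilon'V_{ia'}$ lies in $W_{ia'}$.

The reduction of this line is $\mathcal S$-stable, so by Proposition \ref{sub} it is spanned by $\one$. Theorem \ref{HT} now gives $\one\in\EE(B,ia')$ for every rearrangement $a'$. This contradicts Lemma \ref{swap} with $S_0$ empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for admissible $a$]
Since $\Z[\delta]$ is the maximal order of $E$, it is enough to show that $\End^0(J_a)=E$. Suppose not. By Theorem \ref{centralizer}, $\End^0(J_a)$ is then a central simple algebra over a proper subfield of $E$. By the Skolem--Noether theorem, it contains an invertible element $u$ that induces a nontrivial automorphism of $E$.

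So there is an $r$ with $1<r<p$ such that $u$ maps $V_{ia}$ onto $V_{ria}$, and $W_{ia}$ onto $W_{ria}$, for all $i$. The Galois conjugates of $u$ do the same for the rearrangements of $a$. Combining Proposition \ref{graph} with Theorem \ref{HT}, we obtain the following for every rearrangement $a'$ of every nonzero multiple of $a$.
\begin{enumerate}
\item[(A)] $\EE(B,a')\cap\EE(B,ra')$ has codimension at most $1$ in $\EE(B,a')$.
\item[(B)] If $\one\notin\EE(B,ra')$, then $\EE(B,a')\subset\EE(B,ra')+k\one$.
\end{enumerate}
Choose a minimal cluster $S_0$ of $B$, and let $s\ge2$ be its size.

Suppose first that $s>2p$. We can choose $a'$ equal to $1$ at $2p$ points of $S_0$. Then (A) contradicts Lemma \ref{two}.

Suppose now that $s\le2p$. For $1\le j\le p-1$ write $\EE_j$ for the space attached to $S_0$ with constant exponent $j$. It contains the constant functions, and by Lemma \ref{dim}
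$$\dim\EE_j=s-\lfloor sj/p\rfloor.$$
Given $j$, apply Lemma \ref{swap} to a suitable multiple of $a$. We get an $a'$ that equals $j$ on $S_0$ and satisfies $\one\notin\EE(B,ra')$. Restricting (B) to $S_0$ and using the surjectivity in Lemma \ref{dim}, we get $\EE_j\subset\EE_{rj}$, with indices modulo $p$. This holds for all $j$, so all these inclusions are equalities. Thus the function $j\mapsto\lfloor sj/p\rfloor$ on $\F_p^*=\{1,\dots,p-1\}$ is invariant under multiplication by $r$.

If $s\ge p$, this function is injective, which is impossible for $r\ne1$. If $s<p$, its zero set is $\{1,\dots,m\}$ with $1\le m=\lfloor p/s\rfloor<p/2$. The sum $m(m+1)/2$ of this set is nonzero in $\F_p$ and is fixed by multiplication by $r$. So $r=1$, and this contradiction completes the proof.
\end{proof}

\begin{rem}\label{limits}
Some restriction on $n$ in terms of $p$, and some restriction on nearly constant $a$, are built into the method. If $p>n$, then every extension of $\Sn$ by a $p$-group splits, and Section \ref{pi} yields nothing.

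For nearly constant $a$, the conclusion of Lemma \ref{swap} can fail. Let $p=3$, and let $f$ be monic with integral coefficients and with separable reduction $\bar f$ satisfying $\bar f''=0$. If $a$ equals $2$ at one root $b$ and $1$ at the others, then on the unit disc
$$\bar F_D\,\omega_D(\one)=d\bigl((t-\bar b)\bar f\bigr)-\bar f\,dt$$
is exact, whichever root $b$ is chosen. We do not know whether extra endomorphisms actually occur in the cases left open by Corollary \ref{most}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AI} G. Anderson and Y. Ihara, Pro-$l$ branched coverings of $\P^1$ and higher circular $l$-units. {\em Ann. of Math.} {\bf 128} (1988), 271--293.

\bibitem{Deligne} P. Deligne, Le groupe fondamental de la droite projective moins trois points. In: {\em Galois groups over $\Q$}, MSRI Publ., vol. {\bf 16} (Springer-Verlag, 1989), pp. 79--297.

\bibitem{Garnek} J. Garnek, The ``exponential'' torsion of superelliptic Jacobians. arXiv:2401.02377.

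\bibitem{GGO} D. L. Gon\c{c}alves, J. Guaschi and O. Ocampo, Almost-crystallographic groups as quotients of Artin braid groups. {\em J. Algebra} {\bf 524} (2019), 160--186.\bibitem{James} G. D. James, {\em The representation theory of the symmetric groups}. Lecture Notes in Math., vol. {\bf 682} (Springer-Verlag, 1978).

\bibitem{JK} G. James and A. Kerber, {\em The representation theory of the symmetric group} (Addison-Wesley, 1981).

\bibitem{SV} V. Schechtman and A. Varchenko, Solutions of KZ differential equations modulo $p$. {\em Ramanujan J.} {\bf 48} (2019), 655--683.

\bibitem{Sch1} P. Scholze, $p$-adic Hodge theory for rigid-analytic varieties. {\em Forum Math. Pi} {\bf 1} (2013), e1; corrigendum, {\bf 4} (2016), e6.

\bibitem{Sch2} P. Scholze, Perfectoid spaces: a survey. In: {\em Current Developments in Mathematics 2012} (International Press, 2013), pp. 193--227.

\bibitem{Serre} J.-P. Serre, {\em Topics in Galois Theory} (Jones and Bartlett, 1992).

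\bibitem{Xue} J. Xue, Endomorphism algebras of Jacobians of certain superelliptic curves. arXiv:0902.4657.

\bibitem{XZ} J. Xue and Yu. G. Zarhin, Hodge groups of certain superelliptic jacobians. arXiv:0910.2676.

\bibitem{Yelton} J. Yelton, Lifting images of standard representations of symmetric groups. {\em Manuscripta Math.}

\bibitem{Z1} Yu. G. Zarhin, The endomorphism rings of jacobians of cyclic covers of the projective line. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 136} (2004), 257--267.

\bibitem{Z2} Yu. G. Zarhin, Cyclic covers of prime power degree, jacobians and endomorphisms. arXiv:math/0312471.

\bibitem{Z3} Yu. G. Zarhin, Endomorphisms of superelliptic jacobians. arXiv:math/0605028.

\bibitem{Z4} Yu. G. Zarhin, Superelliptic Jacobians and central simple representations. arXiv:2305.12022.

\end{thebibliography}
\end{document}
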